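\documentclass{article}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The Exact Range of the Bootstrap for Chatterjee's\\ Rank Correlation, and an Optimal Jackknife}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limit of the $m$ out of $n$ bootstrap for Chatterjee's rank correlation for every distribution with a non-constant response and all resample sizes $m\le n$ that tend to infinity. The convergence is almost sure, holds in all Wasserstein distances and gives a necessary and sufficient condition for consistency. No sequence $m$ is consistent uniformly in the distribution. We construct a corrected jackknife that is. It estimates the sampling distribution at the rate $\sqrt{\log n/n}$ without any smoothness assumption, and we prove that this rate is minimax optimal.
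\end{abstract}

\section{Introduction}

Classical correlation coefficients can vanish although one variable determines the other. The rank correlation of \citet{chatterjee} detects dependence of any shape and is just as cheap to compute. Its sampling error, however, is much harder to assess.

Let $(X_1,Y_1),\ldots,(X_n,Y_n)$ be independent and identically distributed (iid) copies of $(X,Y)$, where $Y$ is not almost surely constant. Sort the pairs by their first coordinate, breaking ties at random, and write $(X_{(i)},Y_{(i)})$ for the result. With $r_i=\#\{j:Y_j\le Y_{(i)}\}$ and $l_i=\#\{j:Y_j\ge Y_{(i)}\}$, the coefficient is
$$
\xi_n:=1-\frac{n\sum_{i=1}^{n-1}|r_{i+1}-r_i|}{2\sum_{i=1}^n l_i(n-l_i)},
$$
and we put $\xi_n:=0$ if all $Y_i$ are equal. Let $\nu$ be the law of $Y$, $G(t):=\PP(Y\ge t)$ and $G_x(t):=\PP(Y\ge t\mid X=x)$. Then $\xi_n$ converges to the measure of \citet{dss},
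$$
\xi:=\frac1\beta\int\Var(G_X(t))\dd\nu(t),\qquad \beta:=\int G(1-G)\dd\nu>0 .
$$
The value $0$ characterises independence, and the value $1$ characterises the case where $Y$ is a measurable function of $X$. Our subject is the estimation of the law and the variance of
$$
T_n:=\sqrt n(\xi_n-\E\xi_n),\qquad \sigma_n^2:=\Var(T_n).
$$

Asymptotic normality of $T_n$ is due to \citet{chatterjee} under independence, to \citet{linhan22} for continuous distributions and to \citet{kroll} in general. Rates of convergence are known under independence \citep{liu} and under smoothness conditions \citep{auddy}. The ordinary bootstrap is inconsistent \citep{linhan24}. \citet{dettekroll} showed that drawing $m\to\infty$ observations without replacement gives consistency in probability in two situations with a non-degenerate normal limit: if $m=o(\sqrt n)$, or if the distribution is continuous and $m=o(n)$. Analytic variance estimators for continuous data are given by \citet{linhan22} and, for the nearest neighbour version of the coefficient, by \citet{gao}, who also study the bootstrap variance with $m=o(n)$. These consistency results concern one fixed distribution and come without a rate.

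We have two aims. The first is to decide exactly when the $m$ out of $n$ bootstrap works. Section~\ref{sec:main} does this by computing its limit over the whole range of $m$. The second is to find out how well the law of $T_n$ can be estimated by any method when nothing is assumed about the form of the dependence. Section~\ref{sec:finite} shows that the bootstrap is not uniformly consistent, that the optimal uniform rate is $\sqrt{\log n/n}$, and that an explicit rank statistic attains it. Section~\ref{sec:concl} concludes, and all proofs are in Section~\ref{sec:proofs}.

\section{Main Result}\label{sec:main}

Draw $m$ of the $n$ observations without replacement, where $2\le m=m(n)\le n$, and let $\xi_m^*$ be their rank correlation. Ties are broken afresh in each resample. We write $\PP^*,\E^*,\Var^*$ and $\LL^*$ for probability, expectation, variance and law given $(X_1,Y_1),\ldots,(X_n,Y_n)$. The bootstrap statistic of \citet{dettekroll} is
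$$
T_{m,n}^*:=\sqrt m\,(\xi_m^*-\E^*\xi_m^*).
$$
The Kolmogorov distance is denoted by $\dK$, the Wasserstein distance of order $q$ by $d_q$, and the standard normal distribution function by $\Phi$. The law $\NN(0,0)$ is the point mass at $0$.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\nu)$ or, for functions of two variables, to $L^2(\nu\otimes\nu)$. Put $\one_y(t):=\one\{y\ge t\}$ and
\begin{gather*}
a(y):=\E[G_X(y)(1-G_X(y))],\qquad \gamma(y):=\|\one_y-G\|^2+G(y)(1-G(y)),\\
\phi(x,y):=\frac{(1-\xi)\gamma(y)-\|\one_y-G_x\|^2-a(y)}{\beta},\qquad
\Sigma_x(s,t):=\frac{G_x(s\vee t)-G_x(s)G_x(t)}{\beta}.
\end{gather*}
With $\mathcal A$ the set of atoms of the law of $X$, define
$$
\tau^2:=\Var(\phi(X,Y)),\quad \kappa^2:=\E\|\Sigma_X\|^2,\quad
\kappa_0^2:=\E\big[\|\Sigma_X\|^2\one\{X\notin\mathcal A\}\big],\quad \sigma^2:=\tau^2+\kappa^2 .
$$

\begin{theorem}\label{thm:limit}
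Suppose that $Y$ is not almost surely constant and that $m\to\infty$. Let
$$
v(p):=\sigma^2-p\,\tau^2-\frac{p^2}{2-p}\,\kappa_0^2,\qquad 0\le p\le1 .
$$
Then, for every $q\ge1$, we have $d_q(\LL(T_n),\NN(0,\sigma^2))\to0$ and
$$
d_q\Big(\LL^*(T_{m,n}^*),\,\NN\big(0,v(m/n)\big)\Big)\xrightarrow[n\to\infty]{}0\qquad\text{almost surely.}
$$
Moreover, $\kappa^2\ge\beta(1-\xi)^3/12$, and $\sigma^2=0$ if and only if $\xi=1$.
\end{theorem}

\begin{corollary}\label{cor:iff}
Suppose that $Y$ is not almost surely a measurable function of $X$. For any sequence $2\le m\le n$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item $\sup_x|\PP^*(T_{m,n}^*\le x)-\Phi(x/\sigma)|\to0$ almost surely.
\item The same convergence holds in probability.
\item $m\to\infty$, and either $m=o(n)$ or $\tau=\kappa_0=0$.
\end{enumerate}
If they hold, then $\Var^*(T_{m,n}^*)\to\sigma^2$ almost surely.
\end{corollary}

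\begin{remark}
\begin{enumerate}[(i)]
\item The condition $m=o(n)$ suffices for all distributions, and it is necessary whenever $X$ is continuous. If $X$ is discrete and independent of $Y$, then $\tau=\kappa_0=0$ and every $m\to\infty$ is admissible, including $m=n$. In this case Theorem~1 of \citet{dettekroll} requires $m=o(\sqrt n)$.
\item Sufficiency of $m=o(n)$ for convergence in probability could also be obtained from the central limit theorem of \citet{kroll}, the subsampling theory of \citet{politis} and a variance bound. That argument does not reach the case $m/n\not\to0$.
\item The weak convergence of $T_n$ in Theorem~\ref{thm:limit} is Kroll's result. The excess of $\sigma^2$ over the variance of an influence function is studied by \citet{dettehan} and \citet{ngou}.
\item For continuous $X$ we have $v(p)=(1-p)\{\tau^2+\kappa^2(2+p)/(2-p)\}$. Thus, for $0<p<1$ and $\xi<1$, the bootstrap variance is too small, and the usual finite population correction makes it too large. The same formula holds for arbitrary $X$ if the ties are broken once and then kept, because this amounts to replacing $X$ by a continuous variable.
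\end{enumerate}
\end{remark}

\section{Finite sample properties}\label{sec:finite}

Theorem~\ref{thm:limit} does not say how large $n$ must be. We now look for guarantees that do not depend on the unknown distribution, and ask three questions.
\begin{enumerate}[(1)]
\item Does the $m$ out of $n$ bootstrap admit such a guarantee?
\item Does any other method?
\item What is the best possible rate?
\end{enumerate}
Fix $0<b\le1/10$, and let $\mathcal P_b$ be the class of all distributions of $(X,Y)$ with $\beta\ge b$ and $\xi\le1-b$. These conditions only keep $Y$ away from being constant and from being a function of $X$. Every continuous $Y$ has $\beta=1/6$. From now on, $c$ and $C$ are positive constants that depend on $b$ only and may change from line to line.

\begin{theorem}\label{thm:unif}
For all distributions in $\mathcal P_b$ and all $2\le m\le n$,
\begin{equation}\label{eq:be}
\dK\big(\LL(T_n),\NN(0,\sigma_n^2)\big)\le\frac{C}{\sqrt n},\qquad
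\E\,\dK\big(\LL^*(T_{m,n}^*),\LL(T_m)\big)\le C\Big(\frac1{\sqrt m}+\frac mn\Big).
\end{equation}
However, for every sequence $m=m(n)$,
\begin{equation}\label{eq:fail}
\liminf_{n\to\infty}\,\sup_{\mathcal P_b}\,\E\,\dK\big(\LL^*(T_{m,n}^*),\LL(T_n)\big)>0 .
\end{equation}
\end{theorem}

So the bootstrap with $m\to\infty$ and $m=o(n)$ estimates the law of $T_m$ uniformly well. The difficulty is that $x\mapsto G_x$ may oscillate on a scale that $n$ observations resolve and $m$ observations do not.

To answer the second question we work at the full sample size. Break the ties once, let $\xi_{n-1}^{(i)}$ be the coefficient of the sample without its $i$-th observation, and let $\bar\xi$ be the average of these $n$ numbers. Let $o_{i,j}$ be the length of the intersection of the real interval with endpoints $r_i,r_{i+1}$ and the one with endpoints $r_j,r_{j+1}$. Define
$$
\hat J_1:=n\sum_{i=1}^n\big(\xi_{n-1}^{(i)}-\bar\xi\,\big)^2,\qquad
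\hat J_k:=\frac{n^3\sum_{i=1}^{n-1-k}o_{i,i+k}^2}{\big\{\sum_{i=1}^n l_i(n-l_i)\big\}^2}\quad(k\ge2),
$$
with $0/0:=0$. Here $\hat J_1$ is essentially the ordinary jackknife. Our estimator is the positive part of an alternating sum,
\begin{equation}\label{eq:est}
\hat\sigma_n^2:=\Big(\sum_{k=1}^K(-1)^{k+1}w_k\hat J_k\Big)_+,\qquad K:=\lceil5\log n\rceil,\qquad w_k:=2^{-K}\sum_{j=k}^K\binom Kj .
\end{equation}

\begin{theorem}\label{thm:upper}
For all distributions in $\mathcal P_b$ and all $n\ge3$,
$$
\E(\hat\sigma_n^2-\sigma_n^2)^2\le C\,\frac{\log n}{n},\qquad
\E\,\dK\big(\NN(0,\hat\sigma_n^2),\LL(T_n)\big)\le C\sqrt{\frac{\log n}{n}} .
$$
\end{theorem}

\begin{corollary}\label{cor:ci}
For every $z\in\mathbb R$, we have $\sup_{\mathcal P_b}|\PP(T_n\le z\hat\sigma_n)-\Phi(z)|\to0$ and
$$
\liminf_{n\to\infty}\,\inf_{\mathcal P_b}\,\PP\big(\xi\ge\xi_n-z\hat\sigma_n/\sqrt n\big)\ge\Phi(z).
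$$
\end{corollary}

The next result answers the third question: the logarithm cannot be removed.

\begin{theorem}\label{thm:lower}
For all sufficiently large $n$, every estimator $\tilde\sigma^2$ of $\sigma_n^2$ and every estimator $\tilde{\LL}$ of $\LL(T_n)$ based on $n$ observations satisfy
$$
\sup_{\mathcal P_b}\E|\tilde\sigma^2-\sigma_n^2|\ge c\sqrt{\frac{\log n}{n}},\qquad
\sup_{\mathcal P_b}\E\,\dK\big(\tilde{\LL},\LL(T_n)\big)\ge c\sqrt{\frac{\log n}{n}} .
$$
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The construction uses two known ideas. A variance is an alternating sum of iterated jackknives \citep{houdre,bousquet}, and $\hat J_k$ estimates the $k$-th of them. In our problem these terms do not decay, so we apply Euler's summation method, as \citet{good} and \citet{efron} did in the unseen species problem.
\item Corollary~\ref{cor:ci} gives uniformly valid confidence intervals for $\E\xi_n$ and lower confidence bounds for $\xi$. Two-sided intervals for $\xi$ also need a bias of order $o(n^{-1/2})$. The bias is computed in Lemma~\ref{lem:lin}.
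\item After sorting, each $\hat J_k$ takes $O(n)$ operations; for $\hat J_1$ one uses cumulative sums over the ranks. The time complexity of $\hat\sigma_n^2$ is therefore $O(n\log n)$.
\end{enumerate}
\end{remark}

\section{Conclusions}\label{sec:concl}

For a fixed distribution with $\xi<1$, Corollary~\ref{cor:iff} identifies all resample sizes for which the $m$ out of $n$ bootstrap is consistent. Uniformly over distributions no resample size works, whereas the corrected jackknife \eqref{eq:est} attains the optimal rate. We have not optimised the constants or compared the methods by simulation. The distributions in our lower bound are discrete, and we do not decide whether the logarithm is also needed within the subclass of continuous distributions.

\section{Proofs}\label{sec:proofs}

We break ties with independent uniform variables $V_i$. A \emph{point} is a triple $(x,v,y)$, and points are ordered lexicographically by $(x,v)$. Equivalently, an iid sample is ordered by the uniform variables $U_i:=(1-V_i)F_X(X_i-)+V_iF_X(X_i)$, where $F_X$ is the distribution function of $X$. Each $X_i$ is a function of $U_i$. Given $U_1,\ldots,U_n$, the $Y_{(i)}$ are independent with survival functions $G_{X_{(i)}}$.

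Let $\nu_n$ be the empirical law of the $Y_i$, let $\hat G(t):=\nu_n[t,\infty)$, and put
$$
a_n:=\frac1{2n}\sum_{i=1}^{n-1}(\one_{Y_{(i+1)}}-\one_{Y_{(i)}})^2,\qquad A_n:=\int a_n\dd\nu_n,\qquad B_n:=\int\hat G(1-\hat G)\dd\nu_n .
$$
Then $\xi_n=1-A_n/B_n$ if $B_n>0$, and $|\xi_n|\le1$ because $a_n\le\min(\hat G,1-\hat G)$. Inserting a point changes $na_n(t)$ by at most $1$, and the change depends only on that point and its two neighbours. The variable $B_n$ is a $V$-statistic whose kernel $\one\{y_2\ge y_1>y_3\}$ has mean $\beta$.

We write $O_2(\varepsilon)$ for a random variable with $L^2$-norm at most $C\varepsilon$. The operator $\E_i$ integrates out the $i$-th point, and $D_iS$ is a statistic $S$ minus its value on the sample without that point. We often use the Efron--Stein inequality in the form $\Var(S)\le\sum_i\E(D_iS)^2$.

\subsection{Proof of Theorem \ref{thm:limit} and Corollary \ref{cor:iff}}

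We first prove four lemmas, which use no assumption other than $\beta\ge b$. Fix a smooth function $\chi$ on $[0,1]$ with $\chi(t)=1/t$ for $t\ge b/4$, and consider the function $f:=m\{1-A_m\chi(B_m)\}$ of $m$ points.

\begin{lemma}\label{lem:diff}
Replacing one point changes $f$ and $mB_m$ by at most $C$. If $\mathbf z$ consists of $m-2$ points, and each of $z_1,z_1'$ is separated from each of $z_2,z_2'$ by a point of $\mathbf z$, then
$$
|f(\mathbf z,z_1,z_2)-f(\mathbf z,z_1',z_2)-f(\mathbf z,z_1,z_2')+f(\mathbf z,z_1',z_2')|\le C/m .
$$
\end{lemma}

\begin{proof}
Both $A_m$ and $B_m$ are bounded and have first differences $O(1/m)$. The mixed difference of $B_m$ is $O(m^{-2})$. Under the separation condition, the mixed difference of $ma_m(t)$ vanishes for every $t$. In $m^2A_m=\sum_jma_m(y_j)$, only the two summands of the replaced points contribute, so the mixed difference of $A_m$ is also $O(m^{-2})$. Now apply Taylor's formula.
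\end{proof}

Normal approximation through mixed differences goes back to \citet{chatterjee08}. We need a version for sampling without replacement. Step~3 below is the exchangeable pair argument of \citet{shaozhang} and \citet{zhang}.

\begin{lemma}\label{lem:wor}
Fix $n$ items $(x_1,y_1),\ldots,(x_n,y_n)$. Evaluate $f$ at $m$ items drawn without replacement, with independent uniform tie-breakers. Put $\bar f:=(f-\E f)/\sqrt m$ and $s^2:=\Var(\bar f)$.
\begin{enumerate}[(i)]
\item $\PP(|\bar f|>t)\le2e^{-ct^2}$, and the same holds with $mB_m$ in place of $f$.
\item Changing one of the $n$ items changes $s^2$ by at most $C/n$.
\item If $s>0$, then $\dK(\LL(\bar f),\NN(0,s^2))\le C/(s^2\sqrt m)$.
\end{enumerate}
Parts (i) and (iii) also hold for an iid sample of size $m$.
\end{lemma}

\begin{proof}
The last claim follows by taking iid items and letting $n\to\infty$ with $m$ fixed, by the strong law for $U$-statistics. The other claims are trivial for bounded $m$, so let $m\ge12$.

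\emph{Step 1: moves.} Arrange the items in uniformly random order and attach a tie-breaker $V_k$ to position $k$. This gives points $\omega=(\omega_1,\ldots,\omega_n)$, of which the first $m$ form the sample. Let $\mathcal F_k:=\sigma(\omega_1,\ldots,\omega_k)$. A \emph{move at $k$} picks a partner position uniformly from $\{k,\ldots,n\}$, exchanges the items at the two positions, and redraws $V_k$. Call the result $\omega^k$. The move \emph{touches} the at most four points that occupy its positions before or after it.

The pair $(\omega,\omega^k)$ is exchangeable, and the law of $\omega^k$ given $\mathcal F_k$ is the law of $\omega$ given $\mathcal F_{k-1}$. Hence every bounded $\mathcal F_m$-measurable $g$ satisfies
\begin{equation}\label{eq:mart}
\E[g\mid\mathcal F_k]-\E[g\mid\mathcal F_{k-1}]=\E[g(\omega)-g(\omega^k)\mid\mathcal F_k],\qquad
\Var(g)\le\sum_{k=1}^m\E\big(g(\omega)-g(\omega^k)\big)^2 .
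\end{equation}
Part (i) follows from Lemma~\ref{lem:diff} and Azuma's inequality.

\emph{Step 2: gaps, and part (ii).} Give the point $(x,v,y)$ the location $u=(1-v)\hat F(x-)+v\hat F(x)$, where $\hat F$ is the empirical distribution function of $x_1,\ldots,x_n$. Locations respect the order of the points. The location of $\omega_k$ is uniform on $[0,1]$. Given the items at up to five other positions and all other tie-breakers, its density is at most $n/(n-5)\le2$.

Condition on the points at up to six positions, and fix an interval of length $\delta$. On average, the remaining items fall into it with probability at least $\delta-6/n$. By Maclaurin's inequality, the probability that the remaining sample points all avoid it is at most
\begin{equation}\label{eq:gap}
\exp\{-(m-6)(\delta-6/n)\}\le Ce^{-m\delta}.
\end{equation}

Let $f'$ be the statistic after one item is changed, and let $g:=f'-f$. By \eqref{eq:mart},
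$$
|\Var(f')-\Var(f)|=|\Cov(f+f',g)|\le C\sum_{k=1}^m\E|g(\omega)-g(\omega^k)| .
$$
The changed item is at a position of the move with probability at most $2/n$. Otherwise $g(\omega)-g(\omega^k)$ vanishes unless the item is in the sample, which has probability $m/n$. In that case it is a sum of at most two mixed differences as in Lemma~\ref{lem:diff}. By \eqref{eq:gap} and the density bound, applied to both lists of items, separation fails with probability at most $C/m$. Each summand is therefore at most $C/n$, which proves (ii).

\emph{Step 3: Stein's method.} Put $M_k:=\E[f\mid\mathcal F_k]$, $\Delta_k:=f(\omega)-f(\omega^k)$, $\tilde\Delta_k:=M_k(\omega)-M_k(\omega^k)$ and
$$
H_1:=\sum_{k=1}^m\E[\tilde\Delta_k\Delta_k\mid\omega],\qquad H_2:=\sum_{k=1}^m\E\big[|\tilde\Delta_k|\Delta_k\mid\omega\big].
$$
Both sums are $\mathcal F_m$-measurable. Let $\varsigma:=s\sqrt m$, $W:=(f-\E f)/\varsigma$ and $W^k:=W(\omega^k)$. Since $\E[\tilde\Delta_k\mid\omega]=M_k-M_{k-1}$, exchangeability gives, for Lipschitz $g$,
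$$
\E[Wg(W)]=\frac1{2\varsigma}\sum_k\E\big[\tilde\Delta_k\{g(W)-g(W^k)\}\big].
$$
In particular $\E H_1=2\varsigma^2$, and $\E H_2=0$ by antisymmetry.

Let $g$ be the bounded solution of $g'(w)-wg(w)=\one\{w\le z\}-\Phi(z)$. Then $|g'|\le1$, and $wg(w)$ is non-decreasing and bounded by $1$ in absolute value \citep[Lemma~2.3]{cgs}. So $g'$ is a difference of two non-decreasing functions $h$ with $|h|\le1$. We have
$$
\PP(W\le z)-\Phi(z)=\E\Big[g'(W)\Big(1-\frac{H_1}{2\varsigma^2}\Big)\Big]
+\frac1{2\varsigma}\sum_k\E\Big[\tilde\Delta_k\int_{W^k}^W\{g'(W)-g'(w)\}\dd w\Big].
$$
For each of the two functions $h$, the integral $\int_{W^k}^W\{h(W)-h(w)\}\dd w$ lies between $0$ and $\Delta_k\{h(W)-h(W^k)\}/\varsigma$. By exchangeability, $h$ contributes at most $\E[H_2h(W)]/\varsigma^2$ in absolute value. Hence
$$
|\PP(W\le z)-\Phi(z)|\le\varsigma^{-2}\big\{\Var(H_1)^{1/2}+2\Var(H_2)^{1/2}\big\}.
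$$
It remains to prove $\Var(H)\le Cm$ for $H\in\{H_1,H_2\}$.

\emph{Step 4: the variance of $H$.} Fix $i\le m$ and a move at $i$ with partner $j$. Take further independent moves at $k=1,\ldots,m$, which define $\Delta_k$ and $\tilde\Delta_k$. Let $N_i$ be the number of them whose positions meet $\{i,j\}$. Each of the others commutes with the move at $i$. For such $k$, let $\mathcal E_k$ be the event that some point touched by the one move and some point touched by the other are not separated by an untouched sample point. Outside $\mathcal E_k$, passing from $\omega$ to $\omega^i$ changes $\Delta_k$ by at most $C/m$, by Lemma~\ref{lem:diff}.

For the same $k$, the variable $\tilde\Delta_k$ does not change if $i>k$. If $i<k$, write $M_k(\omega)=\E[f(R_k\omega)\mid\omega]$, where $R_k$ independently reshuffles the items at positions $>k$ and redraws their tie-breakers. The change in $\tilde\Delta_k$ is then an average of mixed differences of $f$ at $R_k\omega$, with the partner positions carried along by $R_k$. Let $\mathcal E_k'$ be the analogue of $\mathcal E_k$ for $R_k\omega$. Events not yet defined are empty. As $\Delta_k$ and $\tilde\Delta_k$ are bounded, Jensen's inequality gives
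\begin{equation}\label{eq:H}
\E\big(H(\omega)-H(\omega^i)\big)^2\le C\,\E\Big(1+N_i+\sum_k\one_{\mathcal E_k}+\sum_k\one_{\mathcal E_k'}\Big)^2 .
\end{equation}

Condition on all partner positions and on the permutations used by the $R_k$. By \eqref{eq:gap} and the density bound, $\mathcal E_k$ has probability at most $C/m$. Suppose that the moves at $i,k,k'$ have pairwise disjoint positions, and condition further on their at most six items and on the tie-breakers of the touched points. By \eqref{eq:gap} and the Cauchy--Schwarz inequality, the probability of $\mathcal E_k\cap\mathcal E_{k'}$ is at most a sum of boundedly many terms
$$
Ce^{-m|u_1-u|/2}\,e^{-m|u_2-u'|/2}.
$$
Here $u_1,u_2$ are locations of points touched by the move at $i$, and $u,u'$ belong to the moves at $k,k'$. Integrating out $u'$ and then $u$ gives $C/m^2$. The same bounds hold for the events $\mathcal E_k'$, because $R_k\omega$ has the law of $\omega$ and the moves concern the same items.

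For $k<k'$, the positions of the two moves meet with probability at most $2/(n-k+1)$, so the expected number of such pairs is at most $2m$. Both sums in \eqref{eq:H} therefore have bounded second moments.

Finally, given $j$, the number $N_i$ is at most $2$ plus a sum of independent indicators with total mean at most $2+2\log\{n/(n-j+1)\}$. Thus $\E[N_i^2\mid j]\le C\{n/(n-j+1)\}^{1/2}$, and averaging over $j$ gives
$$
\E N_i^2\le C\{n/(n-i+1)\}^{1/2}\le C\{m/(m-i+1)\}^{1/2}.
$$
Summing \eqref{eq:H} over $i\le m$ and using \eqref{eq:mart}, we get $\Var(H)\le Cm$.
\end{proof}

Let $\Omega_n:=\{B_n\ge b/2\}$. Since $\E B_n=\beta+O(1/n)$ and $\E^*B_m^*=B_n+O(1/m)$, part (i) gives
\begin{equation}\label{eq:trunc}
\PP(\Omega_n^c)\le Ce^{-cn},\qquad \PP^*(B_m^*<b/4)\le Ce^{-cm}\ \text{ on }\Omega_n .
\end{equation}
Also $|f-m\xi_m|\le Cm\one\{B_m<b/4\}$. So for iid samples, and on $\Omega_n$ for bootstrap samples, $f$ and $m\xi_m$ agree outside an event of exponentially small probability, and all moments of their difference are exponentially small. We use this to pass between them.

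The next lemma is a uniform version, allowing ties, of the H\'ajek representation of \citet{linhan22}. Put $\bar a_n(t):=\E a_n(t)$, $\alpha_n:=\int\bar a_n\dd\nu$, $\ell_n:=\bar a_n-\alpha_n\gamma/\beta$ and
$$
S_n:=-\frac1{2\beta}\sum_{i=1}^{n-1}\|\one_{Y_{(i+1)}}-\one_{Y_{(i)}}\|^2-\frac1\beta\sum_{i=1}^n\ell_n(Y_i),\qquad
\delta_n:=\frac1n\,\E\sum_{i=1}^{n-1}\|G_{X_{(i+1)}}-G_{X_{(i)}}\|^2 .
$$
Further, let $e_i:=\one_{Y_i}-G_{X_i}$ and $\psi_{ij}:=\langle e_i,e_j\rangle/\beta$. Given $U_1,\ldots,U_n$, the $\psi_{ij}$ with $i<j$ are centred, mutually uncorrelated, and uncorrelated with every function of a single observation. Their conditional variances are $\langle\Sigma_{X_i},\Sigma_{X_j}\rangle$, which are therefore non-negative.

\begin{lemma}\label{lem:lin}
We have
$$
n\xi_n=n\Big(\xi-\frac{\delta_n}{2\beta}\Big)+S_n-\E S_n+O_2(1),\qquad \sigma_n^2=\frac{\Var(S_n)}n+O(n^{-1/2}).
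$$
Moreover, $\|\E\Sigma_X\|^2\ge\beta(1-\xi)^3/12$ and $c(1-\xi)^3\le\Var(S_n)/n\le C$.
\end{lemma}

\begin{proof}
Let $\tilde a:=a_n-\bar a_n$. Then
$$
A_n-\alpha_n=\int\tilde a\dd\nu+\int\bar a_n\dd(\nu_n-\nu)+R,\qquad R:=\int\tilde a\dd(\nu_n-\nu).
$$
Put $\tilde a_j(t):=\E_j[\tilde a(t)]$ and $g_j:=\tilde a_j(Y_j)-\int\tilde a_j\dd\nu$, so that $R=n^{-1}\sum_jg_j+O(1/n)$. We have $\E_jg_j=0$ and $\E g_j^2\le\sup_t\Var(a_n(t))\le C/n$. For $i\ne j$,
$$
\E[g_ig_j]=\E[(g_i-\E_jg_i)(g_j-\E_ig_j)]=O(n^{-2}).
$$
Thus $R=O_2(1/n)$. Hoeffding's decomposition gives $B_n-\beta=\int\gamma\dd(\nu_n-\nu)+O_2(1/n)$. By McDiarmid's inequality, $A_n-\alpha_n$ and $B_n-\beta$ have fourth moments $O(n^{-2})$. A Taylor expansion of $A_n\chi(B_n)$ now yields $n\xi_n=n(1-\alpha_n/\beta)+S_n-\E S_n+O_2(1)$. Conditioning on the $U_i$ shows that
\begin{equation}\label{eq:abar}
\bar a_n=a+\frac1{2n}\,\E\sum_{i=1}^{n-1}(G_{X_{(i+1)}}-G_{X_{(i)}})^2+O(1/n).
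\end{equation}
Since $\alpha:=\int a\dd\nu=\beta(1-\xi)$, the first formula follows. The Efron--Stein inequality gives $\Var(S_n)\le Cn$, and hence the second formula.

For the lower bounds we may assume $\alpha>0$. If $s\le t$, then $\beta\,\E\Sigma_X(s,t)=\E[(1-G_X(s))G_X(t)]$. This is non-negative and at least $\max\{a(s),a(t)\}-|G(s)-G(t)|$. Split $\mathbb R$ into $M=\lceil2/\alpha\rceil\le3/\alpha$ sets $E_j$ on each of which $G$ varies by at most $1/M$. Then
$$
\beta^2\|\E\Sigma_X\|^2\ge\sum_{j=1}^M\Big(\int_{E_j}(a-1/M)_+\dd\nu\Big)^2\ge\frac{(\alpha-1/M)^2}{M}\ge\frac{\alpha^3}{12}.
$$
Given the $U_i$, the statistic $S_n$ is $\sum_i\psi_{(i)(i+1)}$ plus a sum of functions of single observations. Therefore
$$
\Var(S_n)\ge\E\sum_{i=1}^{n-1}\langle\Sigma_{X_{(i)}},\Sigma_{X_{(i+1)}}\rangle
=\binom n2\E\big[\langle\Sigma_{X_1},\Sigma_{X_2}\rangle(1-|U_1-U_2|)^{n-2}\big].
$$
Keep only the event $\lceil nU_1\rceil=\lceil nU_2\rceil$. The right-hand side is then at least
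$$
e^{-1}\binom n2\sum_{j=1}^n\big\|\E[\Sigma_{X_1}\one\{\lceil nU_1\rceil=j\}]\big\|^2\ge\frac{n-1}{2e}\|\E\Sigma_X\|^2 ,
$$
which completes the proof.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $W_n:=\sum_{i=1}^n\phi(X_i,Y_i)+\sum_{i=1}^{n-1}\psi_{(i)(i+1)}$. For a fixed distribution, $\Var(n\xi_n-W_n)=o(n)$ and $\sigma_n^2\to\sigma^2$.
\end{lemma}

\begin{proof}
For a bounded measurable map $\Xi$ from $[0,1]$ to a separable Hilbert space and fixed $l$,
\begin{equation}\label{eq:nb}
\frac1n\,\E\sum_{i=1}^{n-l}\|\Xi(U_{(i+l)})-\Xi(U_{(i)})\|^2\to0 .
\end{equation}
For continuous $\Xi$ this holds because at most $l/\varepsilon$ of the differences $U_{(i+l)}-U_{(i)}$ exceed $\varepsilon$. The general case follows by approximation in $L^2$.

In particular $\delta_n\to0$, and by \eqref{eq:abar}, $\ell_n\to a-(1-\xi)\gamma$ in $L^2(\nu)$. Next,
$$
\|\one_{Y_i}-\one_{Y_j}\|^2=\|e_i\|^2+\|e_j\|^2-2\beta\psi_{ij}+\varrho_{ij},\qquad|\varrho_{ij}|\le3\|G_{X_i}-G_{X_j}\| .
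$$
The Efron--Stein inequality gives $\Var(\sum_i\varrho_{(i)(i+1)})\le Cn\delta_n$. Hence $\Var(S_n-W_n)=o(n)$, and Lemma~\ref{lem:lin} gives the first claim. Finally, $\Var(W_n)=n\tau^2+\E\sum_i\langle\Sigma_{X_{(i)}},\Sigma_{X_{(i+1)}}\rangle=n\sigma^2+o(n)$ by \eqref{eq:nb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Take $b\le\beta$. The bound on $\kappa^2$ follows from Lemma~\ref{lem:lin} and Jensen's inequality. If $\xi=1$, then $\one_Y=G_X$ almost surely, so $\tau=\kappa=0$.

Let $s_{m,n}^2$ be the quantity $s^2$ of Lemma~\ref{lem:wor} with the observations as items. By part (ii) of that lemma and McDiarmid's inequality,
\begin{equation}\label{eq:conc}
\PP(|s_{m,n}^2-\E s_{m,n}^2|>t)\le2e^{-cnt^2}.
\end{equation}
Unconditionally, the bootstrap sample is an iid sample of size $m$. Therefore
\begin{equation}\label{eq:total}
\E s_{m,n}^2=\sigma_m^2-m\Var(\E^*\xi_m^*)+O(e^{-cm}),
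\end{equation}
and $m\Var(\E^*\xi_m^*)=m^{-1}\Var(\E^*W_m^*)+o(1)$ by Lemma~\ref{lem:fixed}.

Let $\pi_{ij}$ be the bootstrap probability that observations $i$ and $j$ are both drawn and become neighbours. It depends only on $X_1,\ldots,X_n$, and $\E^*W_m^*=(m/n)\sum_i\phi(X_i,Y_i)+\sum_{i<j}\pi_{ij}\psi_{ij}$. Thus
\begin{equation}\label{eq:pi}
\frac1m\Var(\E^*W_m^*)=\frac mn\tau^2+\frac1m\,\E\sum_{i<j}\pi_{ij}^2\langle\Sigma_{X_i},\Sigma_{X_j}\rangle .
\end{equation}
Pass to a subsequence with $m/n\to p$. If $p=0$, the last term tends to $0$, since $\pi_{ij}\le(m/n)^2$ and $\sum_{i<j}\pi_{ij}=m-1$.

Let $p>0$, and suppose that the value $X_i$ occurs $n_i\ge2$ times. Each point has at most two neighbours, so by symmetry $\pi_{ij}\le2/(n_i-1)$ and $\sum_j\pi_{ij}^2\le4/(n_i-1)$. As $n_1\to\infty$ almost surely on $\{X_1\in\mathcal A\}$, the pairs involving an atom contribute $o(1)$ to \eqref{eq:pi}. If neither $X_i$ nor $X_j$ is an atom and their ranks differ by $l$, then
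$$
\pi_{ij}=\binom{n-l-1}{m-2}\Big/\binom nm\to p^2(1-p)^{l-1},\qquad \pi_{ij}\le\Big(1-\frac{m-2}{n-2}\Big)^{l-1}.
$$
By \eqref{eq:nb} for $\Sigma_x\one\{x\notin\mathcal A\}$ and dominated convergence, the last term of \eqref{eq:pi} tends to
$$
\frac{\kappa_0^2}{p}\sum_{l\ge1}p^4(1-p)^{2l-2}=\frac{p^2}{2-p}\,\kappa_0^2 .
$$
This shows $\E s_{m,n}^2-v(m/n)\to0$ along the full sequence.

By \eqref{eq:trunc}, \eqref{eq:conc} and the Borel--Cantelli lemma, almost surely $s_{m,n}^2-v(m/n)\to0$ and $\Omega_n$ holds eventually. Fix such a realisation and a subsequence with $m/n\to p$. Then $\LL^*(T_{m,n}^*)$ converges weakly to $\NN(0,v(p))$, by Lemma~\ref{lem:wor}(iii) if $v(p)>0$ and by Chebyshev's inequality otherwise. All moments stay bounded by Lemma~\ref{lem:wor}(i), so the convergence holds in every $d_q$. The same argument for iid samples, with $\sigma_n^2\to\sigma^2$, proves the claim about $T_n$.
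\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Here $\sigma>0$. For $p>0$, we have $v(p)=\sigma^2$ only if $\tau=\kappa_0=0$. Theorem~\ref{thm:limit} therefore settles the case $m\to\infty$. If $m$ is bounded along a subsequence, then $\LL^*(T_{m,n}^*)$ is supported on boundedly many points along it, and its Kolmogorov distance from $\NN(0,\sigma^2)$ stays away from $0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unif}}

We may assume that the sample sizes in \eqref{eq:be} are large. By Lemma~\ref{lem:lin}, $\sigma_m^2$ and $\sigma_n^2$ then lie in $[c,C]$, and the first bound is Lemma~\ref{lem:wor}(iii).

The variance of a $U$-statistic of order $m$ is at most $m/n$ times the variance of its kernel \citep[Theorem~5.2]{hoeffding}. Applying this to $\E^*\xi_m^*$ in \eqref{eq:total} and using \eqref{eq:conc}, we get $\E|s_{m,n}^2-\sigma_m^2|\le C(m^{-1/2}+m/n)$. The same bound holds for $\PP(s_{m,n}^2<\sigma_m^2/2)$ by Markov's inequality. The second bound in \eqref{eq:be} now follows from Lemma~\ref{lem:wor}(iii) and the elementary inequality
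\begin{equation}\label{eq:normal}
\dK\big(\NN(0,s^2),\NN(0,t^2)\big)\le|s^2-t^2|/t^2\qquad(s\ge0,\ t>0).
\end{equation}

For \eqref{eq:fail} we may pass to subsequences. If $m$ is bounded or $m/n\to p>0$, take $X$ and $Y$ continuous and independent and argue as in Corollary~\ref{cor:iff}. So let $m\to\infty$ and $m/n\to0$.

For $Y\in\{-1,1\}$, put $S:=\sum_iY_{(i)}Y_{(i+1)}$ and let $\bar Y$ be the sample mean. The definition of $\xi_n$ gives $n(1-\xi_n)(1-\bar Y^2)=n-1-S$. Consequently
\begin{equation}\label{eq:binary}
n\xi_n=S+O_2(1)\qquad\text{if }|\E Y|\le n^{-1/2}.
\end{equation}
Let $L:=\lceil\sqrt{mn}\,\rceil$, let $X$ be uniform on $[0,1]$, and let $g(X):=\E[Y\mid X]$ alternate between $\pm3^{-1/2}$ on $2L$ intervals of equal length. Then $\E Y=0$, $\beta=1/8$ and $\xi=1/3$.

At sample size $n$, write $\varepsilon_i:=Y_i-g(X_i)$. Up to a constant, $S$ equals $2\sum_ig(X_i)\varepsilon_i+\sum_i\varepsilon_{(i)}\varepsilon_{(i+1)}$ plus bounded terms from the two ends and from the at most $2L$ pairs of neighbours on which $g$ differs. These extra terms have variance $O(L)=o(n)$ by the Efron--Stein inequality. Hence $\sigma_n^2\to8/9+4/9=4/3$.

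At sample size $m$, let $S'$ be the sum $S$ computed after sorting by $\lceil LX\rceil$ with ties broken at random. As $Y$ is independent of $\lceil LX\rceil$, we have $\Var(S')=m-1$. Also $D_i(S-S')=0$ unless observation $i$ or one of its neighbours shares its value of $\lceil LX\rceil$ with another observation. Thus $\Var(S-S')\le Cm^2/L=o(m)$ and $\sigma_m^2\to1$.

By \eqref{eq:be}, the bootstrap law approaches $\NN(0,1)$, while $\LL(T_n)$ approaches $\NN(0,4/3)$. \qed

\subsection{Proof of Theorem \ref{thm:upper} and Corollary \ref{cor:ci}}

We may assume that $n$ is large. The first of the following lemmas controls the bias of \eqref{eq:est}, and the second its variance.

\begin{lemma}\label{lem:euler}
Let $S=\sum_{i<n}h_{i,i+1}+\sum_i\ell(Y_i)$, where $h_{i,j}=h(Y_{(i)},Y_{(j)})$ and $|h|,|\ell|\le C$. Put $J_1:=\Var(D_1S)$ and
$$
J_k:=\frac1n\sum_{i=1}^{n-1-k}\E\big(h_{i,i+k}-h_{i+1,i+k}-h_{i,i+k+1}+h_{i+1,i+k+1}\big)^2\qquad(k\ge2).
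$$
Then $|\Var(S)/n-\sum_{k=1}^K(-1)^{k+1}w_kJ_k|\le Cn^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\rho_j$ be the variance of the component of order $j\ge1$ in Hoeffding's decomposition of $S/\sqrt n$. Define the polynomial
$$
\Psi(t):=\sum_{j\ge1}\rho_j(1+t)^j=:\sum_{k\ge0}\Psi_kt^k .
$$
Then $\Psi(-1)=0$ and $\Psi_0=\Var(S)/n$. With $D_I:=\prod_{i\in I}D_i$, we have for $k\ge1$
$$
\Psi_k=\sum_j\binom jk\rho_j=\frac1n\sum_{|I|=k}\E\Big(\prod_{i\in I}(1-\E_i)S\Big)^2=\frac1n\sum_{|I|=k}\E\Big(\prod_{i\in I}(1-\E_i)D_IS\Big)^2 .
$$

Let $|I|=k\ge2$. After deletions, the term $h_{i,j}$ appears exactly when the $i$-th and $j$-th ordered points are kept and all points between them are deleted. So $D_IS=0$ unless the points of $I$ are consecutive. If they have the ranks $i+1,\ldots,i+k$, then $D_IS$ is, up to sign, the bracket in the definition of $J_k$, with undefined terms omitted at the two ends. It follows that $0\le\Psi_k\le C$ for $k\ge2$. Clearly $\Psi_0\le\Psi_1\le C$ as well.

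For $i\in I$, the quantity $\E(\E_iD_IS)^2$ is at most $C$ times the probability that $I$ and an independent copy of point $i$ are consecutive among the $n+1$ points. This probability is $(n-k+1)/\binom{n+1}{k+1}\le(k+1)/\binom nk$. The $\E_i$ are commuting orthogonal projections, so
$$
|J_k-\Psi_k|\le\frac Cn+\frac1n\sum_{|I|=k}\sum_{i\in I}\E(\E_iD_IS)^2\le\frac{Ck^2}n .
$$
For $k=1$, the Efron--Stein inequality and the same estimate give
$$
0\le J_1-\Psi_1=\Var(\E_1D_1S)\le(n-1)\,\E(\E_1D_{\{1,2\}}S)^2\le C/n .
$$

Now consider $\Theta(z):=\Psi(t)$ with $t=-z/(2-z)$. This function is analytic for $|z|<2$, and $\Theta(1)=0$. Let $|z|=9/8$. If $|1+t|\le1$, then $|\Theta(z)|\le\Psi_0$. Otherwise $|2-2z|>|2-z|$, that is, $4\,\mathrm{Re}\,z<3|z|^2$. Then $|t|^2<|z|^2/(4-2|z|^2)=81/94$, and $|\Theta(z)|\le C$ because the $\Psi_k$ are bounded.

By Cauchy's estimate, the Taylor coefficients of $\Theta$ satisfy $|\Theta_j|\le C(8/9)^j$. They sum to $0$, so $|\sum_{j\le K}\Theta_j|\le C(8/9)^K\le Cn^{-1/2}$. Finally, $\{z/(2-z)\}^k$ is the generating function of the time of the $k$-th head in fair coin tossing, and this time is at most $K$ with probability $w_k$. Hence $\sum_{j\le K}\Theta_j=\Psi_0+\sum_{k=1}^K(-1)^kw_k\Psi_k$. Replacing $\Psi_k$ by $J_k$ costs $O(K^3/n)$.
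\end{proof}

\begin{lemma}\label{lem:alt}
Let $\eta_i=\eta(Y_{(i)},Y_{(i+1)})$ with $0\le\eta\le1$, and let
$Q:=\sum_{k=2}^K(-1)^kw_k\sum_{i=1}^{n-1-k}\eta_i\eta_{i+k}$.
Then $|\E Q|\le Cn$ and $\Var(Q)\le CnK$.
\end{lemma}

\begin{proof}
Consider $N\ge2$ iid points with uniform locations. Two of them, located at $u<u'$, contribute to $\sum_i(-1)^i\eta_i$ only if no point lies between them, and each point on their left changes the sign. Thus
\begin{equation}\label{eq:parity}
\Big|\E\sum_{i=1}^{N-1}(-1)^i\eta_i\Big|\le N(N-1)\iint_{0<u<u'<1}|1-u-u'|^{N-2}\dd u\dd u'=1 .
\end{equation}
Put $x_i:=(-1)^i\eta_i$ for $1\le i<n$ and $x_i:=0$ otherwise. Let $\mathcal G_i$ be generated by the first $i+1$ ordered points, and let $\theta_i:=\E[\sum_{j>i}x_j\mid\mathcal G_i]$. Given $\mathcal G_i$, the remaining points form an ordered iid sample with locations uniform on $(U_{(i+1)},1)$. So \eqref{eq:parity} gives $|\theta_i|\le2$. Hence
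$$
x_i=\mu_i+\theta_{i-1}-\theta_i
$$
with bounded martingale differences $\mu_i$. We have $Q=\sum_ix_iR_i$, where $R_i:=\sum_{k=2}^Kw_kx_{i-k}$ is $\mathcal G_{i-1}$-measurable. As the $w_k$ decrease, $|R_{i+1}-R_i|\le2$, and summation by parts gives $\E R_i^2\le CK$.

Divide $[0,1]$ into $M=\lfloor n/(8K)\rfloor$ equal cells. Let $N_j$ be the number of points in cell $j$, and let $Q_j$ be the sum of $x_iR_i$ over those $i$ with $U_{(i)}$ in cell $j$. This condition is $\mathcal G_{i-1}$-measurable. By summation by parts, $Q_j$ equals the corresponding martingale sum of the $\mu_iR_i$ plus $O(N_j+K)$. Therefore $|\E Q|\le Cn$ and
$$
\sum_j\E Q_j^2\le C\sum_i\E R_i^2+C\sum_j\E(N_j+K)^2\le CnK .
$$

Let $Q_j'$ be $Q_j$ computed from the points in cells $j-1,j,j+1$ only. If every cell contains at least $K$ points, then $Q_j'=Q_j$ for all $j$. By Chernoff's bound this fails with probability at most $ne^{-2K}\le n^{-9}$, which is negligible because $|Q_j|,|Q_j'|\le N_jK$.

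Let $|j-j'|\ge3$. The two triples of cells are disjoint and have probability at most $3/M$ each. If two functions $g,g'$ of one observation vanish outside the respective triples, then $\Cov(g,g')=-\E g\,\E g'$. By the Cauchy--Schwarz inequality, their correlation is at most $3/(M-3)$ in absolute value. For $n$ iid pairs, the maximal correlation between the vector of first and the vector of second coordinates equals that of a single pair \citep{witsenhausen}. Apply this to the two censored versions of an observation, which record it only if it lies in the respective triple. It follows that $|\mathrm{Corr}(Q_j',Q_{j'}')|\le3/(M-3)$. Thus $\Var(\sum_jQ_j')\le C\sum_j\Var(Q_j')\le CnK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Apply Lemma~\ref{lem:euler} to $S_n$, with $\ell_n$ held fixed under deletions. By Lemma~\ref{lem:lin}, $\sigma_n^2=\sum_{k\le K}(-1)^{k+1}w_kJ_k+O(n^{-1/2})$. All $\hat J_k$ are bounded by a power of $n$, so by \eqref{eq:trunc} we may work on $\Omega_n$.

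Let $A^{(i)},B^{(i)}$ be computed without observation $i$. Direct expansion gives
\begin{align*}
n(A_n-A^{(i)})&=\int D_i(na_n)\dd\nu_n+a_n(Y_i)-2A_n+O(1/n),\\
n(B_n-B^{(i)})&=\gamma(Y_i)-\int\gamma\dd\nu+O\big(\sup|\hat G-G|+1/n\big).
\end{align*}
The function $D_i(na_n)$ is a combination of at most three indicators of intervals, and $\sup|\hat G-G|=O_2(n^{-1/2})$. So we may replace $\nu_n$ by $\nu$ at a cost of $O_2(n^{-1/2})$. By the proof of Lemma~\ref{lem:lin}, the same cost allows us to replace $a_n(Y_i),A_n,B_n$ by $\bar a_n(Y_i),\alpha_n,\beta$. Hence
$$
n(\xi_n-\xi_{n-1}^{(i)})=D_iS_n+c_n+O_2(n^{-1/2}),
$$
where $c_n$ is a constant and all terms are bounded on $\Omega_n$. Now $\hat J_1$ is the empirical variance of the left-hand sides. The averages over $i$ of $D_iS_n$ and $(D_iS_n)^2$ change by $O(1/n)$ when a point is replaced. The Efron--Stein inequality gives $\hat J_1=J_1+O_2(n^{-1/2})$.

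For $k\ge2$, let $I_i$ be the interval on which $\one_{Y_{(i)}}\ne\one_{Y_{(i+1)}}$. The bracket in $J_k$ equals $\pm\nu(I_i\cap I_{i+k})/\beta$, and $o_{i,j}=n\nu_n(I_i\cap I_j)$. Let $Q(s,t)$ be the sum in Lemma~\ref{lem:alt} with $\eta_i=\one\{s,t\in I_i\}$, and let $\bar Q(s,t):=\E Q(s,t)/n$. Then
$$
\sum_{k=2}^K(-1)^kw_k\hat J_k=\frac1{n^2B_n^2}\sum_{i,j}\frac{Q(Y_i,Y_j)}n,\qquad
\sum_{k=2}^K(-1)^kw_kJ_k=\frac1{\beta^2}\iint\bar Q\dd\nu\dd\nu .
$$
Replacing points $i$ and $j$ by independent copies changes $Q(s,t)$ by $O(K^2)$, uniformly in $s,t$. So Lemma~\ref{lem:alt} gives $Q(Y_i,Y_j)/n=\bar Q(Y_i,Y_j)+O_2(\sqrt{K/n})$. Since $\bar Q$ is bounded, its $V$-statistic is within $O_2(n^{-1/2})$ of its integral. The two sums thus differ by $O_2(\sqrt{K/n})$. This proves the first bound, and the second follows from \eqref{eq:be} and \eqref{eq:normal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ci}]
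By Theorem~\ref{thm:upper} and Lemma~\ref{lem:lin}, $\hat\sigma_n/\sigma_n\to1$ in probability, uniformly over $\mathcal P_b$. With \eqref{eq:be} this gives the first claim. The second follows in the same way, since $\E\xi_n\le\xi+C/n$ by Lemma~\ref{lem:lin}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

We construct two priors that are hard to distinguish but give different values of $\sigma_n^2$. They are built from the following function. Let $\Gamma_l$ denote a sum of $l$ independent standard exponential variables.

\begin{lemma}\label{lem:kernel}
For every integer $d\ge1$ there is a smooth function $\zeta$ on $[0,\infty)$ with $|\zeta(t)|\le8^de^{-t/2}$ and $|\zeta'(t)|\le2\cdot8^de^{-t/2}$, such that the numbers $\zeta_l:=\E\zeta(\Gamma_l)$ satisfy
$$
|\zeta_l|\le8^d(2/3)^l,\qquad\sum_{l\ge1}\zeta_l^2=\sum_{l\ge1}(-1)^{l-1}\zeta_l=\frac d3 .
$$
\end{lemma}

\begin{proof}
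Take $\zeta(t):=e^{-t}\sum_{k=0}^{d-1}\sum_{j=0}^k\binom kj2^{k-j}(-3t)^j/j!$, a sum of Laguerre functions. The three inequalities follow from $t^j/j!\le2^je^{t/2}$. For $|z|\le1$,
$$
\sum_{l\ge1}\zeta_lz^{l-1}=\int_0^\infty\zeta(t)e^{-(1-z)t}\dd t=\sum_{k=0}^{d-1}\frac1{2-z}\Big(\frac{1-2z}{2-z}\Big)^k .
$$
At $z=-1$ each summand equals $1/3$. On the unit circle, $(1-2z)/(2-z)$ has modulus $1$, and $3|2-z|^{-2}$ is the Poisson kernel at its zero $1/2$. So the summands are orthogonal with squared norm $1/3$, and Parseval's identity finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\emph{Step 1: the priors.} Put
$$
M:=\lfloor n^{0.99}\rfloor,\qquad L:=n/M\sim n^{0.01},\qquad d:=\lfloor(\log n)/2500\rfloor,\qquad\Lambda:=8^d\le n^{0.001}.
$$
For a small constant $\varepsilon>0$, let $H$ be the least integer with $\theta:=2/\{\Lambda\binom H4\}\le\varepsilon(nd)^{-1/2}$. Then $\theta\sim\varepsilon(nd)^{-1/2}$ and $H\ge n^{0.12}$. For $u_1<\dots<u_4$ let
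$$
\mathcal K(u):=e^{-(u_2-u_1)}\,\zeta(u_3-u_2)\,e^{-(u_4-u_3)} .
$$

In this proof, $U$ is uniform on $(0,n]$, and $Y\in\{-1,1\}$ has $\E[Y\mid U]=g(U)$. Until Step~5 we take $X=U$. Cut $(0,n]$ into $M$ blocks of length $L$, and each block into $H$ equal cells. Under the prior $\Pi_\pm$, the function $g$ is drawn independently on each block. Choose four distinct cells uniformly at random, with midpoints $u_1<\dots<u_4$, and choose signs $s_1,\ldots,s_4$ with probability
$$
\tfrac1{16}\{1\pm s_1s_2s_3s_4\,\mathcal K(u)/\Lambda\}.
$$
Let $g=s_i$ on the $i$-th chosen cell and $g=0$ on the rest of the block. Under both priors, any three of the signs are independent and symmetric. We have $\beta=1/8+O(1/H)$ and $\xi=O(1/H)$, so all these distributions lie in $\mathcal P_b$. Let $\E_\pm$ denote expectation over both the prior and the sample.

\emph{Step 2: moments within a block.} The numbers of points in the blocks have the same law under both priors. Except with probability $O(ne^{-cL^{1/3}})$, which is negligible below, all of them are within $L^{2/3}$ of $L$. Condition on such counts. The blocks are then independent.

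In a block with $N$ points, list the responses in the order of $U$. For $I\subseteq\{1,\ldots,N\}$, let $m_I^\pm$ be the $\E_\pm$-expectation of the product of the responses in $I$. A point falls into a chosen cell with probability $4/H$, so
\begin{equation}\label{eq:mom}
\sum_{|I|=k}|m_I^\pm|\le\binom Nk\Big(\frac4H\Big)^k,\qquad\text{and}\qquad m_I^+=m_I^-\ \text{ for }|I|\le3 .
\end{equation}
Let $|I|=4$, with successive index differences $l=(l_1,l_2,l_3)$ and $|l|:=l_1+l_2+l_3$. Given the four locations $U_I$, the two expectations differ only if these lie in distinct cells, and then by $\theta$ times the value of $\mathcal K$ at the midpoints. Hence $m_I^+-m_I^-=\theta\{\E\mathcal K(U_I)+O(\Lambda L^2/H)\}$.

The spacings in the block are distributed as $N+1$ independent standard exponentials multiplied by $L/\Gamma_{N+1}$, where $\Gamma_{N+1}$ is their sum. Without this factor, $\E\mathcal K(U_I)$ would equal $2^{-l_1}\zeta_{l_2}2^{-l_3}$. The factor is within $L^{-1/4}$ of $1$ except with probability $Ce^{-c\sqrt L}$. On that event it changes $\mathcal K$ by at most $C\Lambda L^{-1/4}\Gamma e^{-\Gamma/4}$, where $\Gamma$ is the sum of the $|l|$ exponentials involved. Therefore
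\begin{equation}\label{eq:four}
|m_I^+-m_I^--\theta\,2^{-l_1}\zeta_{l_2}2^{-l_3}|\le\theta\epsilon_l,\qquad
\epsilon_l:=C\Lambda\big\{L^2/H+L^{-1/4}|l|(4/5)^{|l|}\big\}.
\end{equation}
By our choice of parameters, $\sum_{|l|<2L}\epsilon_l\le C\Lambda(L^5/H+L^{-1/4})\to0$.

\emph{Step 3: the ordered responses hardly distinguish the priors.} With respect to the uniform law on $\{-1,1\}^N$, the responses of a block have density $\sum_Im_I^\pm\prod_{i\in I}y_i$. This is at least $1/2$ by \eqref{eq:mom}. By Parseval's identity, \eqref{eq:mom}, \eqref{eq:four} and Lemma~\ref{lem:kernel}, the $\chi^2$-divergence between the two laws is at most
$$
2\sum_I(m_I^+-m_I^-)^2\le CL\theta^2d+C(L/H)^{10}\le CL\theta^2d .
$$
The last step uses $\Lambda^2L^{10}/H^2\to0$. The Kullback--Leibler divergence for all blocks together is thus at most $Cn\theta^2d\le C\varepsilon^2$. By Pinsker's inequality we can fix $\varepsilon$ so that, for large $n$, the two laws of $(Y_{(1)},\ldots,Y_{(n)})$ have total variation distance at most $1/4$.

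\emph{Step 4: the variances are separated.} Apply Lemma~\ref{lem:euler} to $S=\sum_iY_{(i)}Y_{(i+1)}$ for fixed $g$. For $k\ge2$,
$$
J_k=\frac4n\sum_i\E_g\big[(1-Y_{(i)}Y_{(i+1)})(1-Y_{(i+k)}Y_{(i+k+1)})\big].
$$
Write $\sum_k(-1)^{k+1}w_kJ_k=\lambda(g)-w_1\mu(g)^2$ with $\mu(g):=\E_gD_1S$. Both $n\lambda(g)$ and $n\mu(g)$ are expectations of multilinear polynomials in the ordered responses, and flipping one response changes these polynomials by at most $CK$. The polynomial for $\mu$ has degree two. In the one for $\lambda$, the only terms of degree above three are
$$
4(-1)^{k+1}w_k\,Y_{(i)}Y_{(i+1)}Y_{(i+k)}Y_{(i+k+1)},\qquad 2\le k\le K .
$$

Redrawing $g$ on one block affects on average at most $8L/H$ responses. It therefore changes $\lambda(g)$, $\mu(g)$ and $\E_gY$ by at most $CKL/(Hn)$. By the Efron--Stein inequality, their prior variances are at most $CK^2L/(H^2n)=o(1/n)$. Also $\E_\pm Y=0$. Together with \eqref{eq:binary} and Lemma~\ref{lem:euler}, this shows that, with $\Pi_\pm$-probability tending to one,
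\begin{equation}\label{eq:tpm}
\sigma_n^2=t_\pm+O(n^{-1/2}),\qquad t_\pm:=\E_\pm\lambda-w_1(\E_\pm\mu)^2 .
\end{equation}
By \eqref{eq:mom}, only the terms of degree four with all indices in one block contribute to $t_+-t_-$. For given $k$ there are $n-M(k+1)$ of them, and \eqref{eq:four} applies with $l=(1,k-1,1)$. Hence
$$
t_+-t_-=\theta\Big\{\sum_{k=2}^K(-1)^{k+1}w_k\zeta_{k-1}+O(K^2\Lambda/L)+o(1)\Big\}=-\theta\{d/3+o(1)\}.
$$
The last step uses Lemma~\ref{lem:kernel}, the bound $1-w_k\le e^{-K/8}$ for $k\le K/4$, and $\Lambda\{e^{-K/8}+(2/3)^{K/4}\}\to0$. So $|t_+-t_-|\ge c\sqrt{\log n/n}$. By Lemma~\ref{lem:lin}, $t_\pm\in[c,C]$.

\emph{Step 5: the values of $X$ do not help.} Given an estimator, decide for the sign for which $t_\pm$ is closer to $\tilde\sigma^2$, or for which $\NN(0,t_\pm)$ is closer to $\tilde{\LL}$. Let $\varphi\in[0,1]$ be the probability of deciding for $+$ on a given data set, averaged over all orders of the observations. We now use a standard Ramsey argument for order invariance \citep[see][]{moran}.

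Colour each set $\{x_1<\dots<x_n\}\subset\mathbb N$ by the vector of the numbers $\lfloor100\,\varphi((x_i,y_i)_{i\le n})\rfloor$, $y\in\{-1,1\}^n$. There are finitely many colours. By Ramsey's theorem, there is an infinite set $\{z_1<z_2<\dots\}$ all of whose $n$-element subsets have the same colour. Let $R\ge100n^2$ be a multiple of $MH$, and put $X:=z_{\lceil RU/n\rceil}$. Each $g$ is a function of $X$, and within an atom of $X$ the variable $U$ acts as a uniform tie-breaker. So $\beta$, $\xi$ and $\LL(T_n)$ are unchanged.

With probability at least $0.99$ the $X_i$ are distinct, and then $\varphi$ is within $0.01$ of a fixed function of $(Y_{(1)},\ldots,Y_{(n)})$. By Step~3, the two error probabilities of our decision sum to at least $1/2$. Under one of the priors, the decision is therefore wrong and \eqref{eq:tpm} holds with probability at least $1/5$. On this event $|\tilde\sigma^2-\sigma_n^2|\ge|t_+-t_-|/2-Cn^{-1/2}$. In the second case, \eqref{eq:be} gives $\dK(\tilde{\LL},\LL(T_n))\ge c|t_+-t_-|-Cn^{-1/2}$. Both bounds are at least $c\sqrt{\log n/n}$ for large $n$, and the maximal risk is at least the risk averaged over the prior.
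\end{proof}

\end{document}
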